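\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathfrak D_{(-1)}(W)}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CT}{CT}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Rational functions and $A_n(V)$-$A_m(V)$ bimodules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V$ be a vertex operator algebra and $W$ a weak $V$-module. Using regular representations, H.~Li proved that certain quotients $A^\dagger_{n,m}(W)$ and $A^\diamond_{n,m}(W)$ of $W$ are $A_n(V)$-$A_m(V)$ bimodules, that $\bigoplus_nA^\diamond_{n,m}(W)$ is an $\N$-graded weak $V$-module, and that the duals of these quotients are vacuum subspaces of $\D$. We give a short proof of these results which uses no theorem about regular representations. After projection to $A^\dagger_{n,m}(W)$, a vertex operator becomes a rational function. The left and right actions are its expansions at $\infty$ and at $0$, and their properties are read off from one rational function of two variables.
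\end{abstract}

\section{Introduction}

The associative algebras $A_n(V)$, $n\in\N$, of a vertex operator algebra $V$ describe the action of $V$ on a single homogeneous subspace of an $\N$-graded module. The first of them is Zhu's algebra \cite{Z}, whose bimodules were introduced in \cite{FZ} to compute fusion rules. The others are due to Dong, Li and Mason \cite{DLM}.

To describe the action from degree $m$ to degree $n$, Dong and Jiang \cite{DJ} constructed an $A_n(V)$-$A_m(V)$ bimodule $V/O_{n,m}(V)$. Their $O_{n,m}(V)$ is the sum of a simply defined subspace $O'_{n,m}(V)$ and two further subspaces which force the module axioms to hold. They conjectured that these two are redundant.

Li \cite{L3} showed that the theory can be built on the small subspaces, for an arbitrary weak $V$-module $W$. With the notation recalled below, his results are the following.
\begin{enumerate}
\item[(I)] The spaces $A^\dagger_{n,m}(W)$ and $A^\diamond_{n,m}(W)$ are $A_n(V)$-$A_m(V)$ bimodules.
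\item[(II)] The space $A^\diamond_{\Box,m}(W)=\bigoplus_{n\in\N}A^\diamond_{n,m}(W)$ is an $\N$-graded weak $V$-module, with a commuting right action of $A_m(V)$.
\item[(III)] The module $A^\diamond_{\Box,m}(V)\otimes_{A_m(V)}U$ is the universal weak $V$-module generated by an $A_m(V)$-module $U$ at level $m$.
\item[(IV)] The $A_m(V)\otimes A_n(V)$-module $A^\dagger_{n,m}(W)^*$ is the vacuum space $\Omega_{m,n}(\D)$ of the regular representation, and the contragredient of $A^\diamond_{\Box,m}(W)$ is $\Omega^\diamond_{m,\Box}(\D)$.
\end{enumerate}
These make up Theorem 3.17, Corollary 4.2 and Theorems 4.8 and 4.11 of \cite{L3}.

Li's proof starts from the theorem of \cite{L1} that $\D$ is a weak $V\otimes V$-module. It deforms the two actions and controls their vacuum spaces by results of \cite{L2}, applies the theorem of \cite{DLM} that vacuum spaces are $A_n(V)$-modules, and carries everything back to $W$ by duality and a series of residue computations. A further computation, based on a binomial identity of \cite{DJ}, gives (III). The later proofs of the Dong--Jiang conjecture by Y.~Zhu \cite{ZY} and by Xu and Han \cite{XH}, which cover the twisted case, also go through regular representations.

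Our purpose is to prove (I)--(IV) without any of these ingredients. Put $t=1+z$ and $X(v,t)=Y_W(t^{L(0)}v,z)$. Then $A^\dagger_{n,m}(W)$ is the largest quotient of $W$ in which every $X(v,t)w$ becomes a rational function of $t$ with poles of order at most $n$ at $\infty$ and at most $m$ at $0$. The Laurent coefficients at $\infty$ give the left action, and those at $0$ give the right action. By locality, $X(u,t_1)X(v,t_2)w$ also becomes rational. Its four expansions at $t_1,t_2\in\{0,\infty\}$, together with its expansion along $t_1=t_2$, show at once that the two actions are well defined, commute, and satisfy the Jacobi identity. This argument takes place in quotients of $W$, and it involves neither dual spaces nor the operator $L(1)$. Statement (IV) is then a change of variable.

Obtaining module structures by re-expanding rational functions is an old idea. The rational form of the Jacobi identity goes back to \cite{FLM,FHL}. Re-expansion underlies the constructions of Huang and Lepowsky \cite{HL} and of Li \cite{L1}, and a recent two-point argument on a dual space can be found in \cite{R}. In geometric language it is the propagation of conformal blocks, which Nagatomo and Tsuchiya \cite{NT} applied to $A_0(V)$. Closest to us after \cite{L3} are Gui and Zhang \cite[Appendix B]{GZ}, who construct $A_n(V)$ from their general theory of propagation and ask for a similar description of the Dong--Jiang bimodules. A different short construction of Zhu algebras is given in \cite{EH}. What we contribute is the direct argument on the quotients. In it, one degree bound along the diagonal shows that the actions shift $n$ and $m$ by exactly the right amount.

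Apart from the basic formal calculus of \cite{FHL,LL}, we quote only two standard facts. They are stated in Section 5 and are needed only to phrase (IV) in terms of left modules.

Section 2 contains the definitions and the facts on rational functions of one variable. Section 3 is the core of the proof and treats $A^\dagger_{n,m}(W)$. In Section 4 we complete (I)--(III) and deduce the Dong--Jiang conjecture. Section 5 proves (IV).

\section{The spaces $A^\dagger_{n,m}(W)$ and rational functions of type $(n,m)$}

Throughout, $V$ is a vertex operator algebra and $(W,Y_W)$ is a weak $V$-module. We put
\[
t=1+z,\qquad T=L(-1)+L(0),\qquad X(v,t)=Y_W(t^{L(0)}v,z),
\]
where powers of $t$ are expanded in nonnegative powers of $z$. Thus $X(v,t)w\in W((z))$. We use the same letter $X$ when $W=V$. The $L(-1)$-derivative property and the bracket formulas for $L(-1)$ and $L(0)$ give
\begin{equation}\label{eq:T}
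X(Tv,t)=t\frac{d}{dt}X(v,t)=[T,X(v,t)].
\end{equation}

The following definitions are those of \cite{DJ,L3}.

\begin{de}
For $m,n\in\N$, $p\in\Z$, $v\in V$ and $w\in W$, let
\begin{align}
v\circ_m^nw&=\Res_z\frac{t^m}{z^{m+n+2}}X(v,t)w,\notag\\
v[p]\bar*_m^nw&=\Res_z\sum_{i=0}^{n+|p|}\binom{-m-p-1}{i}\frac{t^m}{z^{m+p+i+1}}X(v,t)w,\label{eq:left}\\
v\bar*_{m,n}w&=\Res_z\sum_{i=0}^{m}\binom{-n-1}{i}(-1)^{n+i}\frac{t^{i-1}}{z^{n+i+1}}X(v,t)w.\label{eq:right}
\end{align}
Write $v\bar*_m^nw=v[0]\bar*_m^nw$ and $v*_nw=v\bar*_n^nw$. Let $O^\dagger_{n,m}(W)$ be the span of all $v\circ_m^nw$, let $O'_{n,m}(W)=O^\dagger_{n,m}(W)+(T+m-n)W$, and put
\[
A^\dagger_{n,m}(W)=W/O^\dagger_{n,m}(W),\qquad A^\diamond_{n,m}(W)=W/O'_{n,m}(W).
\]
If $n<0$ or $m<0$, both subspaces are taken to be $W$, so that both quotients are zero.
\end{de}

The algebra $A_n(V)$ is $V/O'_{n,n}(V)$ with the product $*_n$ and the identity $\one$. Its associativity will not be used (see Remark \ref{rem:assoc}).

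Let $R=\C[t,t^{-1},(t-1)^{-1}]$ and let $E$ be a vector space. By a \emph{rational function} with values in $E$ we mean an element of $E\otimes R$. Laurent expansion gives injective maps $\iota_0$, $\iota_\infty$, $\iota_1$ from $E\otimes R$ to $E((t))$, $E((t^{-1}))$, $E((z))$. They are $R$-linear, and they commute with $d/dt$ and with linear maps of coefficients. We identify $\phi\in E\otimes R$ with $\iota_1\phi$. For $a\in\{0,\infty\}$, let $c^a_p(\phi)$ be the coefficient of $t^p$ in $\iota_a\phi$. The residue theorem reads
\begin{equation}\label{eq:res}
\Res_zt^{-1}\phi=c^\infty_0(\phi)-c^0_0(\phi).
\end{equation}

\begin{de}
Let $m,n\in\Z$. A series $\phi\in E((z))$ is \emph{of type $(n,m)$} if it is a rational function with $c^\infty_p(\phi)=0$ for $p>n$ and $c^0_p(\phi)=0$ for $p<-m$. Equivalently, $t^m\phi$ contains no power $z^j$ with $j>m+n$. A linear map $\lambda:W\to E$ is \emph{of type $(n,m)$} if $\lambda X(v,t)w$ is of type $(n,m)$ for all $v\in V$, $w\in W$.
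\end{de}

The first lemma is Zhu's induction \cite{Z} in this language.

\begin{lem}\label{lem:type}
A linear map $\lambda:W\to E$ is of type $(n,m)$ if and only if it vanishes on $O^\dagger_{n,m}(W)$.
\end{lem}

\begin{proof}
Suppose that $n<0$ or $m<0$. Then the constant function $\lambda X(\one,t)w=\lambda w$ is of type $(n,m)$ only if it is zero, so both conditions say that $\lambda=0$.

Now let $m,n\in\N$. Fix $w$ and write $t^m\lambda X(v,t)w=\sum_je_j(v)z^j$. Then $e_{m+n+1}(v)=\lambda(v\circ_m^nw)$, and (\ref{eq:T}) gives
\[
(j+1)e_{j+1}(v)+je_j(v)=e_j((T+m)v).
\]
Hence $e_{m+n+1}$ vanishes on $V$ if and only if $e_j$ does for all $j>m+n$.
\end{proof}

The products (\ref{eq:left}) and (\ref{eq:right}) are formulas for Laurent coefficients.

\begin{lem}\label{lem:coef}
Let $m,n\in\N$ and $p\in\Z$, and let $\lambda:W\to E$ be linear.
\begin{enumerate}
\item[(a)] If $\lambda$ is of type $(n+p,m)$, then $\lambda(v[p]\bar*_m^nw)=c^\infty_p(\lambda X(v,t)w)$. This remains true if the upper limit in (\ref{eq:left}) is replaced by any $N\ge n$.
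\item[(b)] If $\lambda$ is of type $(n,m)$, then $\lambda(v\bar*_{m,n}w)=c^0_0(\lambda X(v,t)w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi=\lambda X(v,t)w$. In each case the left side is $\Res_zt^{-1}g\phi$ for some $g\in R$, and by (\ref{eq:res}) this equals $c_0^\infty(g\phi)-c_0^0(g\phi)$.

In (a), $g$ is a partial sum of the binomial series for $t^{m+1}(z+1)^{-m-p-1}=t^{-p}$. So $g=t^{-p}+O(t^{-p-N-1})$ at $\infty$, and $g=O(t^{m+1})$ at $0$. Hence $c_0^\infty(g\phi)=c^\infty_p(\phi)$ and $c_0^0(g\phi)=0$.

In (b), $g$ is a partial sum of the binomial series for $(-1)^n(z-t)^{-n-1}=-1$. So $g=-1+O(t^{m+1})$ at $0$, and $g=O(t^{-n-1})$ at $\infty$. Hence $c_0^0(g\phi)=-c^0_0(\phi)$ and $c_0^\infty(g\phi)=0$.
\end{proof}

Next we put the Jacobi identity in its rational form (cf.\ \cite{FLM,FHL}). Let $M$ be a vector space with linear maps $V\to\End M$, $v\mapsto v[p]$, for $p\in\Z$. Assume that $\one[p]=\delta_{p,0}$, and that $v[p]w=0$ for $p\ll0$ when $v\in V$ and $w\in M$ are fixed. For homogeneous $v$ put
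\[
Y_M(v,x)=\sum_{p\in\Z}v[p]x^{p-\wt v},\qquad\text{that is,}\qquad v[p]=v_{\wt v-1-p}.
\]
We use this notation for the modes on any weak module.

\begin{lem}\label{lem:jacobi}
The pair $(M,Y_M)$ is a weak $V$-module if and only if, for all $u,v\in V$, $w\in M$ and $r\in\Z$, the series $h=(X(u,t)v)[r]w\in M((z))$ is a rational function with
\begin{equation}\label{eq:J}
c^\infty_p(h)=u[p]v[r-p]w,\qquad c^0_p(h)=v[r-p]u[p]w\qquad(p\in\Z).
\end{equation}
\end{lem}

\begin{proof}
We may take $u,v$ homogeneous. Put
\[
h_\infty=\sum_pt^pu[p]v[r-p]w\in M((t^{-1})),\qquad h_0=\sum_pt^pv[r-p]u[p]w\in M((t)).
\]
In components, the Jacobi identity says that for all $i,j,l\in\Z$,
\[
\sum_{\nu\ge0}\binom i\nu(u_{l+\nu}v)_{i+j-\nu}w
=\sum_{\nu\ge0}(-1)^\nu\binom l\nu\bigl(u_{i+l-\nu}v_{j+\nu}-(-1)^lv_{j+l-\nu}u_{i+\nu}\bigr)w.
\]
Let $\CT$ denote the constant term in $t$. For $g=t^{i+1-\wt u}z^l$ and $r=\wt u+\wt v-i-j-l-2$, this identity is, term by term,
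\begin{equation}\label{eq:B}
\Res_zt^{-1}gh=\CT(h_\infty\,\iota_\infty g)-\CT(h_0\,\iota_0g).
\end{equation}
So the Jacobi identity means that (\ref{eq:B}) holds for all $r\in\Z$ and $g\in R$. By (\ref{eq:res}), it follows from (\ref{eq:J}).

Conversely, assume (\ref{eq:B}) and choose $k\in\N$ with $z^kh\in M[[z]]$. Taking $g=t^iz^k$ for all $i$ gives $(t-1)^kh_\infty=(t-1)^kh_0$, and this series is therefore a Laurent polynomial in $t$. Hence $h_\infty$ and $h_0$ are the expansions of one rational function $\tilde h$. By (\ref{eq:res}) and (\ref{eq:B}), $\Res_zt^{-1}g(h-\tilde h)=0$ for all $g\in R$, so $h=\tilde h$.
\end{proof}

For a weak module $M$ and $m\in\N$, the level-$m$ vacuum space is
\[
\Omega_m(M)=\{w\in M\mid v[p]w=0\text{ for all }v\in V,\ p<-m\}.
\]

\begin{prop}\label{prop:F}
Let $w\in\Omega_m(M)$. For $n\in\Z$ define $F_n:V\to M$ by $F_n(v)=v[n-m]w$. Then $F_n$ vanishes on $O'_{n,m}(V)$. For $n\in\N$, $p\in\Z$ and $u,v\in V$ we have
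\begin{equation}\label{eq:F}
F_{n+p}(u[p]\bar*_m^nv)=u[p]F_n(v),\qquad F_n(u\bar*_{m,n}v)=v[n-m]u[0]w.
\end{equation}
In particular $F_n(V)\subset\Omega_n(M)$, and $v\mapsto v[0]$ makes $\Omega_m(M)$ an $A_m(V)$-module.
\end{prop}

\begin{proof}
For any $n\in\Z$, Lemma \ref{lem:jacobi} shows that $h=F_n(X(u,t)v)$ is rational, with
\[
c^\infty_p(h)=u[p]F_{n-p}(v),\qquad c^0_p(h)=v[n-m-p]u[p]w.
\]
Since $w\in\Omega_m(M)$, the first vanishes for $p>n$ and the second for $p<-m$. So $F_n$ is of type $(n,m)$. It therefore kills $O^\dagger_{n,m}(V)$, and Lemma \ref{lem:coef} gives (\ref{eq:F}). It kills $(T+m-n)V$ because $(Tv)[r]=r\,v[r]$, by the $L(-1)$-derivative property.

The last two assertions follow from the first formula of (\ref{eq:F}): take $p<-n$, so that $F_{n+p}=0$, and then take $n=m$ and $p=0$.
\end{proof}

\section{Two-point functions and the bimodule $A^\dagger_{n,m}(W)$}

Let $u,v\in V$ and $w\in W$, and choose $k\in\N$ such that $u_jv=0$ for $j\ge k$. Put $t_i=1+z_i$. By locality,
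\begin{equation}\label{eq:Q}
Q(t_1,t_2):=(t_1-t_2)^kX(u,t_1)X(v,t_2)w=(t_1-t_2)^kX(v,t_2)X(u,t_1)w,
\end{equation}
so that $Q\in W[[z_1,z_2]][z_1^{-1},z_2^{-1}]$. Multiplying the Jacobi identity by $z_0^k$ and taking $\Res_{z_1}$ gives the usual companion formula
\[
z_0^kY_W(Y(u,z_0)v,z_2)w=\bigl((z_1-z_2)^kY_W(u,z_1)Y_W(v,z_2)w\bigr)\big|_{z_1=z_2+z_0}.
\]
Put $z_2=z$ and $z_0=t(s-1)$. Since $t^{L(0)}Y(u,s-1)v=Y(t^{L(0)}u,z_0)t^{L(0)}v$, we obtain
\begin{equation}\label{eq:diag}
Q(st,t)=t^k(s-1)^kX(X(u,s)v,t)w
\end{equation}
as power series in $s-1$.

In what follows $a,b\in\{0,\infty\}$, and $0'=\infty$, $\infty'=0$. We write $(t_1-t_2)^{-k}_a$ for the expansion of $(t_1-t_2)^{-k}$ at $t_1=a$, which is also its expansion at $t_2=a'$. If $\lambda:W\to E$ is of type $(n,m)$, we define linear maps
\[
\lambda^a_{u,p}:W\to E,\qquad \lambda^a_{u,p}(w)=c^a_p(\lambda X(u,t)w).
\]

\begin{lem}\label{lem:two}
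Let $\lambda$ be of type $(n,m)$. Then $P=\lambda Q$ lies in $E\otimes R\otimes R$ and is of type $(n+k,m)$ in each variable. Put $P_{ab}=(\iota_a\otimes\iota_b)P$, and let $P_a^{(r)}$ be the homogeneous component of $P_{aa}$ of total degree $r+k$, a Laurent polynomial in $t_1,t_2$. Then $\lambda^a_{u,p}X(v,t)w$ and $\lambda^b_{v,q}X(u,t)w$ are rational functions, and
\begin{align}
\sum_{p,q}c^b_q\bigl(\lambda^a_{u,p}X(v,t)w\bigr)\,t_1^pt_2^q&=(t_1-t_2)^{-k}_aP_{ab},\label{eq:uv}\\
\sum_{p,q}c^a_p\bigl(\lambda^b_{v,q}X(u,t)w\bigr)\,t_1^pt_2^q&=(t_1-t_2)^{-k}_{b'}P_{ab},\label{eq:vu}\\
(s-1)^k\lambda^a_{X(u,s)v,\,r}(w)&=P_a^{(r)}(s,1)\quad\text{in }E[[s-1]].\label{eq:iter}
\end{align}
\end{lem}

\begin{proof}
By the first expression in (\ref{eq:Q}), $t_1^mt_2^mP$ contains no power of $z_1$ above $m+n+k$. By the second, the same holds for $z_2$. So $t_1^mt_2^mP$ is a Laurent polynomial in $z_1,z_2$ with these degree bounds. This is the first assertion.

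Take the first expression for $P$ and apply $\iota_a$, in the variable $t_1$, to the coefficient of each power of $z_2$. This gives
\[
(t_1-t_2)^k\sum_pt_1^p\,\lambda^a_{u,p}X(v,t_2)w=(\iota_a\otimes1)P.
\]
The sum runs over $p\le n$ if $a=\infty$, and over $p\ge-m$ if $a=0$. We may therefore multiply by $(t_1-t_2)_a^{-k}$, a series in $t_1$ with coefficients in $\C[t_2,t_2^{-1}]$. This shows that each $\lambda^a_{u,p}X(v,t_2)w$ is rational, and applying $\iota_b$ gives (\ref{eq:uv}). The second expression for $P$ gives (\ref{eq:vu}) in the same way.

Finally apply $\lambda$ to (\ref{eq:diag}), and then apply $\iota_a$ to the coefficient of each power of $s-1$. As $\iota_a$ commutes with $d/dt$, it commutes with Taylor expansion, so the left side becomes $P_{aa}(st,t)=\sum_rt^{r+k}P_a^{(r)}(s,1)$. Comparing coefficients of $t^{r+k}$ gives (\ref{eq:iter}).
\end{proof}

\begin{prop}\label{prop:shift}
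If $\lambda$ is of type $(n,m)$, then $\lambda^\infty_{u,p}$ is of type $(n-p,m)$ and $\lambda^0_{u,p}$ is of type $(n,m+p)$.
\end{prop}

\begin{proof}
We bound the monomials $t_1^pt_2^q$ that occur on the right side of (\ref{eq:uv}).

Let $a\ne b$. The series $(t_1-t_2)^{-k}_\infty$ involves only exponents $\ge0$ of $t_2$, and $(t_1-t_2)^{-k}_0$ only exponents $\le-k$. Since $P$ is of type $(n+k,m)$ in $t_2$, we get $q\ge-m$ for $(a,b)=(\infty,0)$, and $q\le n$ for $(a,b)=(0,\infty)$.

Let $a=b$. A homogeneous Laurent polynomial is determined by its restriction to $t_2=1$. So (\ref{eq:iter}) shows that $P^{(r)}_\infty=0$ for $r>n$ and that $P^{(r)}_0=0$ for $r<-m$. We get $p+q\le n$ for $a=b=\infty$, and $p+q\ge-m$ for $a=b=0$.

These are the four required bounds.
\end{proof}

Let $\pi_{n,m}:W\to A^\dagger_{n,m}(W)$ be the quotient map, which is of type $(n,m)$. By Proposition \ref{prop:shift} and Lemma \ref{lem:type}, the following operators are well defined.

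\begin{de}
Let $\A=\bigoplus_{m,n\in\N}A^\dagger_{n,m}(W)$. For $v\in V$ and $p\in\Z$, define operators on $\A$ with components
\[
v^\infty[p]:A^\dagger_{n-p,m}(W)\to A^\dagger_{n,m}(W),\qquad v^0[p]:A^\dagger_{n,m+p}(W)\to A^\dagger_{n,m}(W)
\]
by $v^a[p]\bar w=c^a_p(\pi_{n,m}X(v,t)w)$, where $\bar w$ is the class of $w$.
\end{de}

\begin{prop}\label{prop:rel}
The operators $u^\infty[p]$ and $v^0[q]$ commute. For $\bar w\in A^\dagger_{n,m}(W)$ and $r\in\Z$, the series $h=(X(u,t)v)^a[r]\bar w$ is a rational function with
\begin{equation}\label{eq:Ja}
c^a_p(h)=u^a[p]v^a[r-p]\bar w,\qquad c^{a'}_p(h)=v^a[r-p]u^a[p]\bar w.
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:two} with $\lambda$ the quotient map onto the summand of $\A$ in which the relation is to be checked. The coefficients of $t_1^pt_2^q$ on the left sides of (\ref{eq:uv}) and (\ref{eq:vu}) are then
\[
u^a[p]v^b[q]\bar w\qquad\text{and}\qquad v^b[q]u^a[p]\bar w,
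\]
where $\bar w$ is the class of $w$ in the summand that these products map to the chosen one.

If $a\ne b$, then $b'=a$ and the two right sides coincide. This is the commutativity.

If $a=b$, then $h=(t-1)^{-k}P_a^{(r)}(t,1)$ by (\ref{eq:iter}). Take the components of total degree $r$ in (\ref{eq:uv}) and (\ref{eq:vu}), and put $t_1=t$, $t_2=1$. The right sides become $\iota_ah$ and $\iota_{a'}h$, which gives (\ref{eq:Ja}).
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:dagger}
Let $W$ be a weak $V$-module and $m\in\N$. Then $\bigoplus_{n\in\N}A^\dagger_{n,m}(W)$ is an $\N$-graded weak $V$-module, with modes
\[
v[p]\,(w+O^\dagger_{n,m}(W))=v[p]\bar*_m^nw+O^\dagger_{n+p,m}(W).
\]
Each $A^\dagger_{n,m}(W)$ is a right $A_m(V)$-module under $w\cdot v=v\bar*_{m,n}w$, and this action commutes with that of $V$. In particular, $A^\dagger_{n,m}(W)$ is an $A_n(V)$-$A_m(V)$ bimodule with left action $v\cdot w=v\bar*_m^nw$.
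\end{thm}

\begin{proof}
By Lemma \ref{lem:coef}, the stated modes are the operators $v^\infty[p]$, and the stated right action is $v^0[0]$. These commute by Proposition \ref{prop:rel}.

We have $\one^a[p]=\delta_{p,0}$, and $v^\infty[p]$ kills $A^\dagger_{n,m}(W)$ for $p<-n$. For $a=\infty$, (\ref{eq:Ja}) is (\ref{eq:J}). So Lemma \ref{lem:jacobi} gives the weak module structure. Its degree-$n$ subspace lies in $\Omega_n$, and is thus a left $A_n(V)$-module by Proposition \ref{prop:F}.

For the right action, fix $\bar w\in A^\dagger_{n,m}(W)$ and put $G(v)=v^0[0]\bar w$. By (\ref{eq:Ja}) with $a=0$ and $r=0$, the function $h=G(X(u,t)v)$ satisfies
\[
c^\infty_p(h)=v^0[-p]u^0[p]\bar w,\qquad c^0_p(h)=u^0[p]v^0[-p]\bar w.
\]
The operators $u^0[p]$ with $p>m$ kill $\bar w$, so $G$ is of type $(m,m)$. Hence $G$ kills $O^\dagger_{m,m}(V)$, and by Lemma \ref{lem:coef},
\[
G(u*_mv)=c_0^\infty(h)=v^0[0]u^0[0]\bar w.
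\]
Finally $G(Tv)=0$ by (\ref{eq:T}), because $t\,d\phi/dt$ has no constant term for any Laurent series $\phi$.
\end{proof}

\section{$A^\diamond_{n,m}(W)$ and the $V$-module $A^\diamond_{\Box,m}(W)$}

Let $\lambda:W\to A^\diamond_{n,m}(W)$ be the quotient map. Since $\lambda T=(n-m)\lambda$, (\ref{eq:T}) gives
\begin{equation}\label{eq:euler}
\lambda X(v,t)Tw=\Bigl(n-m-t\frac d{dt}\Bigr)\lambda X(v,t)w.
\end{equation}
This formula is all that is needed to pass from $A^\dagger$ to $A^\diamond$.

\begin{thm}\label{thm:diamond}
The operators $v^a[p]$ descend to $\bigoplus_{m,n}A^\diamond_{n,m}(W)$. Hence Theorem \ref{thm:dagger} holds with $A^\diamond$ and $O'$ in place of $A^\dagger$ and $O^\dagger$. In particular, $A^\diamond_{n,m}(W)$ is an $A_n(V)$-$A_m(V)$ bimodule, and $A^\diamond_{\Box,m}(W)=\bigoplus_nA^\diamond_{n,m}(W)$ is an $\N$-graded weak $V$-module with a commuting right action of $A_m(V)$.
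\end{thm}

\begin{proof}
Applying $c^a_p$ to (\ref{eq:euler}) shows that $\lambda^a_{v,p}$ kills $(T+m-n+p)W$. This is the additional relation in both $A^\diamond_{n-p,m}(W)$ and $A^\diamond_{n,m+p}(W)$.
\end{proof}

\begin{rem}\label{rem:assoc}
For $W=V$ and $m=n$, the theorem says that $*_n$ descends to $V/O'_{n,n}(V)$ in both arguments and is associative there. So this result of \cite{DLM} has been reproved along the way.
\end{rem}

Now take $W=V$ and $w=\one$ in (\ref{eq:euler}). The power series $\phi=\lambda X(v,t)\one$ satisfies $t\,d\phi/dt=(n-m)\phi$ and has the value $\bar v$ at $t=1$. Hence $\phi=t^{n-m}\bar v$. With $\bar\one\in A^\diamond_{m,m}(V)$, we conclude that
\begin{equation}\label{eq:vac}
v^\infty[n-m]\bar\one=\bar v\ \text{ in }A^\diamond_{n,m}(V),\qquad u^0[0]\bar\one=\bar u\ \text{ in }A^\diamond_{m,m}(V).
\end{equation}
Since the two actions commute, the right action of $u$ on $\bar v\in A^\diamond_{n,m}(V)$ is
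\begin{equation}\label{eq:rightV}
u^0[0]\bar v=v^\infty[n-m]u^0[0]\bar\one=v^\infty[n-m]\bar u.
\end{equation}
For $n=m$ this is the class of $v*_mu$. Thus $A^\diamond_{m,m}(V)=A_m(V)$ as a bimodule.

\begin{thm}\label{thm:univ}
Let $U$ be an $A_m(V)$-module. The $\N$-graded weak $V$-module $M(U)=A^\diamond_{\Box,m}(V)\otimes_{A_m(V)}U$ has degree-$m$ subspace $U$ and is generated by it. If $M$ is a weak $V$-module and $\psi:U\to\Omega_m(M)$ is an $A_m(V)$-module map, then $\psi$ extends uniquely to a $V$-module map $\tilde\psi:M(U)\to M$. It is given by
\[
\tilde\psi(\bar v\otimes y)=v[n-m]\psi(y)\qquad(\bar v\in A^\diamond_{n,m}(V),\ y\in U),
\]
and in degree $n$ it is an $A_n(V)$-module map into $\Omega_n(M)$.
\end{thm}

\begin{proof}
The first assertion follows from (\ref{eq:vac}) and the equality $A^\diamond_{m,m}(V)=A_m(V)$, and it implies uniqueness. Apply Proposition \ref{prop:F} to $w=\psi(y)$. It shows that $v[n-m]\psi(y)$ lies in $\Omega_n(M)$ and depends only on $\bar v$. The second formula of (\ref{eq:F}) says that this expression is balanced over $A_m(V)$. The first says that $\tilde\psi$ commutes with every $u[p]$.
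\end{proof}

We also recover the conjecture of Dong and Jiang, proved in \cite{ZY,XH}. In \cite{DJ}, the product $u*^n_{m,p}v$ for $m,n,p\in\N$ is $u[n-p]\bar*_m^pv$ with the sum (\ref{eq:left}) stopped at $i=p$. The space $O_{n,m}(V)$ is spanned by $O'_{n,m}(V)$, by the vectors
\[
u*^n_{m,p_3}\bigl((v_1*^{p_3}_{p_1,p_2}v_2)*^{p_3}_{m,p_1}v_3-v_1*^{p_3}_{m,p_2}(v_2*^{p_2}_{m,p_1}v_3)\bigr),
\]
and by the spaces $(V*^n_{p,p}O'_{p,p}(V))*^n_{m,p}V$.

\begin{coro}
We have $O_{n,m}(V)=O'_{n,m}(V)$. The right action of $u$ on $A^\diamond_{n,m}(V)$ is the action $v\mapsto v*^n_{m,m}u$ of \cite{DJ}.
\end{coro}

\begin{proof}
By Lemma \ref{lem:coef}, the class of $u*^n_{m,p}v$ in $A^\diamond_{n,m}(V)$ is $u^\infty[n-p]\bar v$, where $\bar v\in A^\diamond_{p,m}(V)$. Apply Proposition \ref{prop:F} to the module $A^\diamond_{\Box,m}(V)$, whose degree-$p$ subspace lies in $\Omega_p$. It shows that these products induce maps
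\[
A^\diamond_{n,p}(V)\times A^\diamond_{p,m}(V)\to A^\diamond_{n,m}(V),
\]
and the first formula of (\ref{eq:F}) says that these maps are associative. So the additional spanning vectors vanish in $A^\diamond_{n,m}(V)$. The second assertion is (\ref{eq:rightV}).
\end{proof}

\section{$A^\dagger_{n,m}(W)^*$ and $\Omega_{m,n}(\D)$}

It remains to compare the above with the regular representation. From \cite{L1,L3} we take only definitions. Let $\theta=e^{L(1)}(-1)^{L(0)}$, and define $Y^*$ on $W^*$ by
\begin{equation}\label{eq:star}
\la Y^*(v,x)f,w\ra=\la f,Y_W(e^{xL(1)}(-x^{-2})^{L(0)}v,x^{-1})w\ra\in\C((x^{-1})).
\end{equation}
The two standard facts mentioned in the introduction are these. First, $\theta$ induces an anti-automorphism of $A_n(V)$ \cite{DLM}. Second, formula (\ref{eq:star}) makes the graded dual of an $\N$-graded weak module into an $\N$-graded weak module, its contragredient (\cite[Theorem 5.2.1]{FHL}, whose proof applies unchanged).

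The space $\D$ consists of those $f\in W^*$ such that for every $v\in V$ there are $k,l\in\N$ with $x^l(x+1)^kY^*(v,x)f\in W^*[[x]]$. For such $f$, the series (\ref{eq:star}) is the expansion at $\infty$ of some $\rho(x)\in\C[x,x^{-1},(x+1)^{-1}]$. The series $\la Y^R(v,x)f,w\ra$ and $\la Y^L(v,x)f,w\ra$ are, by definition, the expansions of $\rho(x)$ and $\rho(x-1)$ at $x=0$. The space $\Omega_{m,n}(\D)$ consists of those $f\in\D$ for which
\[
x^{\wt v+m}Y^L(v,x)f,\quad x^{\wt v+n}Y^R(v,x)f\ \in W^*[[x]]
\]
for all homogeneous $v$.

The deformed operators $(Y^L)^{[1]}$ and $(Y^R)^{[-1]}$ are given by
\[
Y^{[c]}(v,y)=Y\bigl(e^{-c(1+cy)L(1)}(1+cy)^{-2L(0)}v,\ y/(1+cy)\bigr).
\]
Let $v\bullet_Lf$ and $v\bullet_Rf$ be the constant terms of $(Y^L)^{[1]}(y^{L(0)}v,y)f$ and $(Y^R)^{[-1]}(y^{L(0)}v,y)f$. The substitutions $x=y/(1\pm y)$ turn these into the residues displayed in \cite[Theorem 3.17]{L3}. Finally, with $\omega$ the conformal vector,
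\[
\Omega^\diamond_{m,n}(\D)=\{f\in\Omega_{m,n}(\D)\mid\omega\bullet_Rf-\omega\bullet_Lf=(n-m)f\}.
\]

\begin{lem}\label{lem:dict}
A functional $f\in W^*$ lies in $\Omega_{m,n}(\D)$ if and only if it is of type $(n,m)$. In that case
\begin{align}
\la(Y^R)^{[-1]}(y^{L(0)}v,y)f,w\ra&=\sum_pc^\infty_p\bigl(fX(\theta v,t)w\bigr)\,y^{-p},\label{eq:R}\\
\la(Y^L)^{[1]}(y^{L(0)}v,y)f,w\ra&=\sum_pc^0_p\bigl(fX(v,t)w\bigr)\,(-y)^{p}.\label{eq:L}
\end{align}
\end{lem}

\begin{proof}
Put $x=1/z$, so that $xt=x+1$. Let $\xi=x(x+1)$ and $\sigma=e^{(x+1)L(1)}(-1)^{L(0)}$. The rule $e^{\beta L(1)}\gamma^{L(0)}=\gamma^{L(0)}e^{\beta\gamma L(1)}$ shows that $\sigma$ is a $\C[x]$-linear involution of $V[x]$, and it turns (\ref{eq:star}) into
\begin{equation}\label{eq:key}
\la Y^*(\xi^{L(0)}v,x)f,w\ra=fX(\sigma v,t)w.
\end{equation}
By the definitions, $f\in\Omega_{m,n}(\D)$ if and only if $x^n(x+1)^m$ times the left side lies in $\C[x]$ for all $v,w$. As $\sigma$ is invertible over $\C[x]$, this holds if and only if $x^n(x+1)^mfX(v,t)w\in\C[x]$ for all $v,w$. Since $x^n(x+1)^m=z^{-m-n}t^m$, the last condition says that $f$ is of type $(n,m)$.

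Now (\ref{eq:key}) is an identity of rational functions. The left side of (\ref{eq:R}) is the expansion at $y=0$ of $\la Y^*(v',x)f,w\ra$, where $x=y/(1-y)$, $t=1/y$ and
\[
v'=e^{(x+1)^{-1}L(1)}\xi^{L(0)}v=\xi^{L(0)}e^{xL(1)}v.
\]
Since $\sigma e^{xL(1)}=\theta$, (\ref{eq:R}) follows from (\ref{eq:key}). For (\ref{eq:L}) we have instead $x+1=y/(1+y)$, $t=-y$ and
\[
v'=e^{x^{-1}L(1)}(-\xi)^{L(0)}v=\xi^{L(0)}\sigma v,
\]
and we use $\sigma^2=1$.
\end{proof}

\begin{thm}\label{thm:reg}
Let $W$ be a weak $V$-module and $m,n\in\N$.
\begin{enumerate}
\item[(a)] We have $\Omega_{m,n}(\D)=A^\dagger_{n,m}(W)^*$ in $W^*$. This space is an $A_m(V)\otimes A_n(V)$-module under $\bullet_L$ and $\bullet_R$, and
\[
\la v\bullet_Lf,w\ra=\la f,v\bar*_{m,n}w\ra,\qquad\la v\bullet_Rf,w\ra=\la f,\theta(v)\bar*_m^nw\ra.
\]
\item[(b)] We have $\Omega^\diamond_{m,n}(\D)=A^\diamond_{n,m}(W)^*$, and this is a submodule.
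\item[(c)] The sum $\Omega^\diamond_{m,\Box}(\D)=\sum_n\Omega^\diamond_{m,n}(\D)$ is direct. Under $(Y^R)^{[-1]}$ it is the contragredient module of $A^\diamond_{\Box,m}(W)$, and $\bullet_L$ is a commuting left action of $A_m(V)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The equality of spaces follows from Lemmas \ref{lem:dict} and \ref{lem:type}. The two formulas are the constant terms of (\ref{eq:L}) and (\ref{eq:R}), by Lemma \ref{lem:coef}. So the actions are dual to those of the bimodule in Theorem \ref{thm:dagger}, the left action being composed with $\theta$.

(b) Let $f\in\Omega_{m,n}(\D)$. Since $\theta\omega=\omega$, formulas (\ref{eq:R}), (\ref{eq:L}) and (\ref{eq:res}) give
\[
\la\omega\bullet_Rf-\omega\bullet_Lf,w\ra=\Res_zt^{-1}fX(\omega,t)w=\la f,Tw\ra.
\]
This proves the equality. The space is a submodule by Theorem \ref{thm:diamond}.

(c) The summands lie in distinct eigenspaces of the transpose of $T$. So the sum is direct, and it is the graded dual of $A^\diamond_{\Box,m}(W)$. Since $e^{yL(1)}(-y^{-2})^{L(0)}y^{L(0)}=y^{-L(0)}\theta$, the contragredient vertex operator $Y'$ satisfies
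\[
\la Y'(y^{L(0)}v,y)f,\bar w\ra=\sum_p\la f,(\theta v)^\infty[p]\bar w\ra\,y^{-p}.
\]
By the definition of $(\theta v)^\infty[p]$, this is (\ref{eq:R}). The last assertion is the transpose of the commutativity in Theorem \ref{thm:diamond}.
\end{proof}

\end{document}
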